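\documentclass[a4paper,11pt]{article}
\title{The class of $(P_7,C_4)$-free graphs: reductions, clique-width, and coloring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{fullpage,amsmath,amsthm,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}[theorem]
\newenvironment{cproof}{\noindent{\em Proof of Claim~\theclaim.}}{~$\blacklozenge$\medskip}
\newcommand{\pa}[1]{\langle #1\rangle}
\newcommand{\cA}{\mathcal A}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\begin{document}
\maketitle

\begin{abstract}
\noindent
We prove that \textsc{Graph Coloring} can be solved in polynomial time for $(P_7,C_4)$-free graphs. Gaspers, Huang, and Paulusma proved this for $(P_6,C_4)$-free graphs, and showed that the problem is NP-complete for $(P_9,C_4)$-free graphs. Their algorithm rests on a clique-width bound for graphs with no clique-cutset, and no such bound holds in our class. We give three reductions that preserve $k$-colorability, and we show that the $(P_7,C_4)$-free graphs with no clique-cutset to which none of them applies do have bounded clique-width.
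\end{abstract}

\section{Introduction}

Throughout, graphs are finite and simple. Our terminology is collected in section~\ref{sec:term}; here we recall only what is needed to state the results. The path and the cycle on $k$ vertices are denoted by $P_k$ and $C_k$, and $4K_1$ is the edgeless graph on four vertices. A graph is {\em $(H_1,\dots,H_r)$-free} if none of its induced subgraphs is isomorphic to any $H_i$. It is {\em $k$-colorable} if its vertex set is the union of $k$ stable sets. We study the following problem.

\medskip
\textsc{Graph Coloring}

\textbf{Input:} A graph $G$ together with an integer $k$.

\textbf{Task:} Decide whether $G$ is $k$-colorable.
\medskip

For every $s\geq5$, this problem is NP-complete already for $(P_5,C_s)$-free graphs~\cite{KKTW}. Excluding $C_4$ has a stronger effect. Gaspers, Huang, and Paulusma~\cite{GHP} showed that for $(P_t,C_4)$-free graphs, the problem is solvable in polynomial time if $t\leq6$ and is NP-complete if $t\geq9$. For $t=7$, polynomial-time algorithms are known for several subclasses, notably for $(P_7,C_4,C_5)$-free graphs~\cite{CHPS} and for $(2P_3,C_4,C_6)$-free graphs~\cite{PenevI,PenevII}.

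Our main result settles the case $t=7$: there is a deterministic polynomial-time algorithm for \textsc{Graph Coloring} on $(P_7,C_4)$-free graphs (see Theorem~\ref{thm:color}). This class contains all $(4K_1,C_4)$-free graphs, one of the cases left open in the classification of Lozin and Malyshev~\cite{LM} (see~\cite{HJT,RT} for recent partial results). It also contains all $(P_7,C_4,C_6)$-free graphs, for which the question was raised in~\cite{PenevI}.

The algorithm of~\cite{GHP} relies on the fact that $(P_6,C_4)$-free graphs with no clique-cutset have bounded clique-width. This fails for $(P_7,C_4)$-free graphs, and even for $(4K_1,C_4)$-free graphs~\cite{atoms}. We identify three configurations that account for the failure: ``parallel rungs,'' ``double pentagons,'' and large ``weaves.'' Each can be simplified without leaving the class and without affecting $k$-colorability. In their absence, clique-width is bounded (see Theorem~\ref{thm:cwd}).

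\subsection{Proof sketch}

A graph of large clique-width contains a large set $T$ that cannot be split evenly by a cut of small rank~\cite{OS}. We arrange $T$ in a sequence, add parallel sequences of witnesses, and use Ramsey's theorem to make adjacency depend only on the order of indices. This is a finite form of the indiscernible sequences of model theory~\cite{EM}. We call our sequences ``rows,'' and we call a row ``live'' if no cut of small rank separates many of its entries from $T$.

Each live row is a clique or a stable set. If all of them are cliques, then we find an arrangement of two, three, or four cliques with nested neighborhoods between them. If one of them is stable, then the absence of clique-cutsets places it in a large theta or next to a large $t$-pentagon. Such thetas were studied in~\cite{CHPS}; $t$-pentagons, and the ways in which other vertices attach to them, were studied in~\cite{PenevII} for $(2P_3,C_4,C_6)$-free graphs. In each case, we determine all rows that interact nontrivially with the configuration, and then we construct a cut of small rank that splits $T$.

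\subsection{Paper outline}

Sections~\ref{sec:term} and~\ref{sec:simple} contain notation, cited results, and the language of rows. Section~\ref{sec:ears} derives two consequences of the absence of clique-cutsets. The three reductions are given in section~\ref{sec:red}. Sections~\ref{sec:clique} and~\ref{sec:stable} treat rows that are cliques and rows that are stable sets, respectively. We bound clique-width in section~\ref{sec:cwd}, and we give the algorithm in section~\ref{sec:color}.

\section{Terminology and notation}\label{sec:term}

We write $u\sim v$ if $u$ and $v$ are adjacent. Open and closed neighborhoods, of vertices or of sets, are denoted by $N(\cdot)$ and $N[\cdot]$, and $\omega(G)$ is the clique number of $G$. The {\em trace} of $v$ on a set $S$ is $N(v)\cap S$. A vertex $v\notin S$ is {\em complete} to, {\em anticomplete} to, or {\em mixed} on $S$ according as this trace is $S$, empty, or neither. A vertex {\em misses} its nonneighbors, and it {\em distinguishes} two vertices if it is adjacent to exactly one of them.

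{\em Twins} are vertices with the same closed neighborhood, and a {\em twin class} is a maximal set of twins. A {\em thickening} of a graph is obtained by substituting cliques for its vertices; this preserves $(P_7,C_4)$-freeness. A {\em clique-cutset} is a possibly empty clique whose deletion leaves a disconnected graph. The {\em cut-rank} of $Q\subseteq V(G)$ is the rank over $\mathrm{GF}(2)$ of the adjacency matrix between $Q$ and $V(G)\setminus Q$. We use clique-width only through Theorems~\ref{thm:OS} and~\ref{thm:EGW}, and so we omit its definition.

\subsection{A convention for our proofs}

A list $\pa{v_1,\dots,v_7}$ given as the reason for a statement means that, if the statement failed, these vertices would induce a path in this order. A list $[v_1,v_2,v_3,v_4]$ has the same meaning with a cycle in place of a path.

\section{A few simple propositions}\label{sec:simple}

\subsection{Known results}

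The following standard facts are immediate from the definitions. We use them constantly and without reference.

\begin{proposition}
In a $C_4$-free graph, the common neighbors of two nonadjacent vertices form a clique, and two adjacent vertices have nested traces on any clique not containing them. In a graph $G$ with no clique-cutset, if $B\neq\emptyset$ and $N[B]\neq V(G)$, then $N(B)$ is not a clique.
\end{proposition}

\begin{theorem}[\cite{OS}]\label{thm:OS}
For each $n$, every graph $G$ of sufficiently large clique-width has a set $T$ of $n$ vertices such that every $Q\subseteq V(G)$ has cut-rank at least $\min\{|T\cap Q|,|T\setminus Q|\}$.
\end{theorem}

\begin{theorem}[\cite{EGW,OS}]\label{thm:EGW}
On every class of bounded clique-width, \textsc{Graph Coloring} has a polynomial-time algorithm.
\end{theorem}

\subsection{Rows}

We prove boundedness by contradiction. We consider an infinite sequence of $(P_7,C_4)$-free graphs with no clique-cutset, write $G$ for its general term, and pass to infinite subsequences at will. Any count can then be assumed either to be {\em bounded} or to tend to infinity. In the latter case we use the words {\em large} and {\em many}.

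A {\em row} is a sequence $x=(x_i)_{i\in I}$ of vertices, its {\em entries}, indexed by a large linearly ordered set $I$. At any time we work with boundedly many rows on the same index set. By Ramsey's theorem, after shrinking $I$, whether $x_i$ and $y_j$ are equal, adjacent, or nonadjacent depends only on the rows $x,y$ and on whether $i<j$, $i=j$, or $i>j$. Thus each row is a {\em constant}, a {\em clique row}, or a {\em stable row}, and distinct rows share no entries. Constants and clique rows are {\em firm}.

We may {\em extend} our system of rows in the following ways, applying Ramsey's theorem each time.
\begin{itemize}
\item We may add boundedly many witnesses for each index. Since $G$ is $P_7$-free, these may include induced paths.
\item We may add a constant. In particular, we may {\em freeze} an entry, that is, make it a constant and keep only indices on one side of it.
\item We may take many disjoint intervals of $I$ as the new indices, and form rows by choosing vertices for each interval.
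\end{itemize}
Assertions that a row exists always refer to some extension. Assertions about all rows refer to all extensions.

For rows, $x\sim y$ means that $x_i\sim y_i$, whereas ``complete'' and ``anticomplete'' refer to all entries. We say that $x$ {\em sees} $y$ {\em forward} (resp.\ {\em backward}) if $x_i\sim y_j$ for $i<j$ (resp.\ $i>j$), and that $x$ {\em sees} $y$ if it does so in some direction. Two distinct rows are {\em coupled} if they are neither complete nor anticomplete to each other; constants are never coupled. They are {\em matched} if $x_i\sim y_j$ exactly when $i=j$. For clique rows, we write $x\to y$, and speak of a {\em staircase}, if $x$ sees $y$ forward but not backward.

In a list, numerical subscripts indicate the relative order of indices. A row name without a subscript stands for a suitably chosen entry, and $\bar x$ stands for a second entry of $x$.

\begin{proposition}\label{prop:rows}
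Coupled stable rows are matched, and coupled clique rows form a staircase. Moreover, the following hold for clique rows.
\begin{enumerate}[(a)]
\item If $y\to x\to z$, then $y$ is anticomplete to $z$.
\item The rows coupled with $x$ fall into classes such that rows in the same class are complete to each other, and rows in different classes are anticomplete to each other.
\item If $x$ is complete to $x'$, $y$ is complete to $y'$, and the pairs $xy$, $yx'$, $x'y'$ are coupled, then so is $xy'$.
\end{enumerate}
\end{proposition}
\begin{proof}
The first sentence holds since $G$ is $C_4$-free. In (a), entries of $y$ and $z$ have incomparable traces on $x$. By (a), no three clique rows are pairwise coupled. If $y,y',z$ are coupled with $x$, and $y'$ is complete to $y$ and $z$, then $y$ is not anticomplete to $z$, by $[x,y,y',z]$. This proves (b). In (c), by (a) we may assume that $x\to y$, $x'\to y$, and $x'\to y'$. Since traces between the cliques $x\cup x'$ and $y\cup y'$ are nested, $x\to y'$.
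\end{proof}

\section{Staircases and ears}\label{sec:ears}

\begin{lemma}\label{lem:stair}
Let $x\to y$. After shrinking $I$, both the following hold.
\begin{enumerate}[(a)]
\item There are disjoint cliques $\hat X\supseteq x$ and $\hat Y\supseteq y$ with the following property. A vertex adjacent to both $x_i$ and $y_i$ for six values of $i$ lies in $\hat X$ if it misses an entry of $y$, and in $\hat Y$ if it misses an entry of $x$.
\item There is an induced path of at least three constants such that its first vertex is complete to $x$, its last vertex is complete to $y$, and there are no other edges between the path and $x\cup y$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $i^+$ be the successor of $i$, and let $K_i$ be the clique $N(y_i)\cap N(x_{i^+})$. Now keep only every third index. A vertex adjacent to $y_h$ and $x_j$, where $h<j$, is adjacent or equal to all entries of $x$ before $h$ and all entries of $y$ after $j$. So $\{i\mid v\in K_i\}$ is an interval for every vertex $v$. It has at least two elements if $v$ is as in (a).

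\begin{claim}
We may assume that $I=\{1,\dots,n\}$ and that every vertex in two of $K_2,\dots,K_{n-1}$ lies in $K_1\cup K_n$.
\end{claim}
\begin{cproof}
Otherwise, by Ramsey's theorem, we may assume that for all $h<i<j<m$, some vertex lies in $K_i\cap K_j$ but not in $K_h\cup K_m$. So there are vertices $v_t$ lying in $K_t$ and $K_{t+1}$ only. Then $v_t\sim v_{t+1}$, and $v_t\nsim v_s$ for $s\geq t+4$, by $[v_t,y_{t+3},x_{(t+2)^+},v_s]$. These vertices contain a long induced path, a contradiction.
\end{cproof}

Now (a) holds with $\hat X:=K_n\setminus K_1$ and $\hat Y:=K_1\setminus K_n$, once the indices $1,n$ are dropped. Choose an injection $\varphi:\hat X\cup\hat Y\to\mathbb R$ such that $p\in\hat X$ and $q\in\hat Y$ are adjacent exactly when $\varphi(p)<\varphi(q)$. For a component $D$ of $G\setminus(K_1\cup K_n)$ with neighbors in both cliques, the {\em span} of $D$ is the (possibly empty) open interval from $\min\varphi(N(D)\cap\hat Y)$ to $\max\varphi(N(D)\cap\hat X)$.

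Let $\varphi(x_3)\leq\tau\leq\varphi(y_{n-2})$. The sets $\{q\in\hat Y\mid\varphi(q)<\tau\}$ and $\{p\in\hat X\mid\varphi(p)>\tau\}$ are nonempty and anticomplete to each other, and the rest of $K_1\cup K_n$ is a clique. This clique is not a cutset, so $\tau$ lies in a span. Take a minimal family of spans covering all such $\tau$, say $(\varphi(q_i),\varphi(p_i))$ for $i=1,\dots,m$, from left to right. Then $p_i\nsim q_{i+1}$ and $p_i\sim q_{i+2}$. Let $R_i$ be the interior of an induced path from $q_i$ to $p_i$ through the corresponding component.

\begin{claim}
$m\leq6$.
\end{claim}
\begin{cproof}
Let $L_i$ (resp.\ $M_i$) be the statement that $p_{i-1}$ (resp.\ $q_{i+1}$) is complete to $R_i$. For $1<i<m$ we have the following.
\begin{enumerate}[(1)]
\item $M_i$ excludes $L_{i+1}$, and $L_i$ excludes $M_{i-1}$.
\item One of $M_{i-1},L_{i+1}$ holds, and both hold if $|R_i|\geq2$.
\item If $|R_i|=1$, then $L_i$ and $M_i$ are equivalent.
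\end{enumerate}
Here (1) and (3) hold by $C_4$-freeness. For (2), the path $q_i,R_i,p_i$ extends by $q_{i-1}$, and if $M_{i-1}$ fails, it extends instead by two vertices of $R_{i-1}\cup\{q_{i-1}\}$. The same holds at the other end.

Suppose that $|R_i|\geq2$ with $2\leq i\leq m-2$. Then $L_{i+1}$ holds and $M_i$ fails. So $|R_{i+1}|=1$ and $L_{i+2}$ holds. By (3), $M_{i+1}$ holds too, contrary to (1). Hence, if $m\geq7$, then $|R_3|=|R_5|=1$. By (2) for $i=4$ and by (3), both $L_j$ and $M_j$ hold for some $j\in\{3,5\}$. Now (1) contradicts (2) for $i=j$.
\end{cproof}

So one span contains $\varphi(x_j)$ and $\varphi(y_j)$ for many $j$. Keep these indices, and make the vertices of its path $p_i,R_i,q_i$ constants. Of the rows $x,y$, the vertex $p_i$ is complete only to $x$, and $q_i$ only to $y$. By the first claim, no vertex of $R_i$ is complete to both. A minimal subpath joining the two rows is as in (b); it has at least three vertices since $G$ is $C_4$-free.
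\end{proof}

An {\em ear} is a sequence of rows $u,d^1,\dots,d^m,v$, with $m\geq1$, that induces a path at each index, where the {\em ends} $u,v$ are firm and the interior rows are stable. A {\em theta} is an ear with $m=2$ and constant ends. A {\em pentagon} is an ear $(a,w,x)$ in which $a$ is a constant and $x$ is a clique row matched with $w$. We call $a$ its {\em apex}, $w$ its {\em stem}, and $x$ its {\em base}. Its entries induce the $|I|$-pentagon of~\cite{PenevII}.

\begin{lemma}\label{lem:ear}
Consider an ear with ends $u,v$.
\begin{enumerate}[(a)]
\item If $u,v$ are constants, then the ear is a theta.
\item If $u$ is a constant and $v$ sees no interior row, then the ear is a pentagon.
\item If $u,v$ are uncoupled clique rows, then one of them sees an interior row.
\item The ear can be turned into a theta or a pentagon by repeatedly replacing an end by a constant and shortening the interior.
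\end{enumerate}
\end{lemma}
\begin{proof}
In (a), $m\geq2$ by $C_4$-freeness, and $m\leq2$ by $\pa{d^3_1,d^2_1,d^1_1,u,d^1_2,d^2_2,d^3_2}$. If (b) or (c) fails, then
\[d^2_1,d^1_1,u,d^1_2,\dots,d^m_2,v_2,v_3\qquad\text{or}\qquad d^1_1,u_1,u_2,d^1_2,\dots,d^m_2,v_2,v_3,d^m_3,\]
respectively, is an induced path on at least seven vertices.

For (d), if a constant has a neighbor in the interior and is anticomplete to one end, then it can replace the other end. By (a)--(c) and freezing, it remains to consider clique rows $u\to v$ for which there is no such constant. Then $u$ sees no interior row backward, and $v$ sees none forward. Also, the path $P$ from Lemma~\ref{lem:stair}(b) is anticomplete to the interior. So $d^1_2,u_2,P,v_1,d^m_1$ is an induced path on at least seven vertices.
\end{proof}

\section{Three reductions}\label{sec:red}

In this section, $G$ is a $(P_7,C_4)$-free graph with no clique-cutset, and $k\geq\omega(G)$. A {\em reduct} of $G$ is a graph $G'$ such that:
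\begin{itemize}
\item $G'$ is $k$-colorable if and only if $G$ is, and $|V(G')|\leq|V(G)|+2k$;
\item $G'$ is a thickening of an induced subgraph of $G\setminus D$, for some twin class $D$ with $N[D]\neq V(G)$.
\end{itemize}
Whenever an edge $ab$ is specified, we set
\[\cY:=N(a)\setminus N[b],\quad\cZ:=N(b)\setminus N[a],\quad\cA:=N(a)\cap N(b),\quad\cX:=V(G)\setminus N[\{a,b\}].\]
Note that $\cY$ is anticomplete to $\cZ$. Also, two neighbors of $a$ (or of $b$) with a common neighbor in $\cX$ are adjacent.

\subsection{Rungs}

Let $D,E$ be adjacent twin classes, let $S$ be the set of their common neighbors, and set $U:=N(D)\setminus N[E]$ and $V:=N(E)\setminus N[D]$. We call $(D,E)$ a {\em rung} if $U\cup S$ and $V\cup S$ are cliques. Two disjoint rungs are {\em parallel} if they are anticomplete to each other and have the same $U$ and $V$.

\begin{lemma}\label{lem:rung}
Of two parallel rungs, let $(D,E)$ be one that minimizes $|D\cup E\cup S|$. Then $G\setminus(D\cup E)$ is a reduct of $G$.
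\end{lemma}
\begin{proof}
Take a $k$-coloring of $G\setminus(D\cup E)$ in which $o$ colors appear on both $U$ and $V$. The other rung shows that $k\geq o+|D\cup E\cup S|$. So at least $|D\cup E|$ colors are available to $D$ or to $E$. Since $k\geq\omega(G)$, at least $|D|$ are available to $D$, and at least $|E|$ to $E$. By Hall's theorem, the coloring extends.
\end{proof}

\begin{lemma}\label{lem:theta}
Suppose that $G$ has no parallel rungs, and let $u,d,e,v$ be a theta. After discarding boundedly many indices, both the following hold.
\begin{enumerate}[(a)]
\item There are disjoint sets $Q_i\ni d_i$, every union of which has cut-rank at most four.
\item Every vertex anticomplete to $d\cup e$ misses a vertex that is complete to $d$ or to $e$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $U$ be the set of vertices that are complete to $d$ and miss $v$, and define $V$ symmetrically. A vertex of $U$ has at most one neighbor in $e$, and symmetrically for $V$. So $U$ and $V$ are cliques, anticomplete to each other. Let $K$ be the clique of vertices complete to $U\cup V$, and call the vertices outside $U\cup V\cup K$ {\em light}.

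Let $z$ be adjacent to $d_h$ and $d_i$. If $z\sim v$, then $z$ is adjacent to $e_h$ and $e_i$, and so $z\in K$. Otherwise, say $z\nsim e_i$. Then $z\in U$, since $z\nsim d_j$ would give $z\nsim e_j$ and $\pa{d_h,z,d_i,e_i,v,e_j,d_j}$. Thus a light vertex has at most one neighbor in each of $d,e$. By $\pa{l',l,z,d_i,e_i,y,e_j}$ and symmetry, we obtain:
\begin{itemize}
\item[$(*)$] if $z\in U$, $y\in V$, and $l,l'$ are adjacent and light, then there is not exactly one edge between $\{z,y\}$ and $\{l,l'\}$.
\end{itemize}
Let $D_i$ be the component containing $d_i$ of the set of light nonneighbors of $v$. Define $E_i$ symmetrically, and set $C_i:=D_i\cup E_i$. By $(*)$, $U$ is complete to $D_i$, and $V$ to $E_i$.

\begin{claim}
For all but boundedly many $i$, the set $C_i$ is a clique and a component of the set of light vertices.
\end{claim}
\begin{cproof}
There is no induced path $e_i,l,l',l''$ into $D_i$, by $\pa{d_j,e_j,v,e_i,l,l',l''}$. So if $d_j\in D_i$ with $j\neq i$, then $e_i$ and $d_j$ have a common neighbor in $D_i$. That vertex is also adjacent to $d_i$, and so is not light. Hence the sets $D_i$ are distinct, and so are the sets $E_i$. A nonneighbor of $u$ has neighbors in at most one $D_i$.

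If $e_i$ is mixed on $D_i$ for two indices, we get a $P_7$ with middle vertex $v$. So we may assume that $e_i$ is complete to $D_i$, and $d_i$ to $E_i$. A light nonneighbor of $u$ with a neighbor in $D_i$ is adjacent to $v$ by $(*)$. It is therefore adjacent or equal to $e_i$, and lies in $E_i$. Thus the sets $C_i$ are pairwise anticomplete, and their light neighbors are adjacent to both $u$ and $v$. By another $P_7$ with middle vertex $v$, we may assume that $D_i$ is complete to $E_i$. Then $C_i$ is a clique.

A light neighbor $m_i$ of $C_i$ is complete to $C_i$, and it misses a vertex of $U\cup V$. Suppose that $m_i$ exists for three indices. Then two such vertices, $m_i\sim m_j$, have nonneighbors in (say) $U$, and so they miss a common $z\in U$. Then $z\nsim e_j$ by $[u,m_j,e_j,z]$, and $\pa{e_j,m_j,m_i,d_i,z,d_h,e_h}$ gives a contradiction.
\end{cproof}

Set $U_i:=U\cap N(E_i)$, $V_i:=V\cap N(D_i)$, and $Q_i:=C_i\cup U_i\cup V_i$. By $C_4$-freeness, the sets $Q_i$ are disjoint, and no vertex of $K$ is mixed on $C_i$. If $U_i\cup V_i=\emptyset$, then $(D_i,E_i)$ is a rung; this happens for at most one $i$, which we discard. For the other indices, $K$ is complete to $C_i$ by $C_4$-freeness. This proves (b).

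For (a), it suffices to show that a light neighbor $l\notin C_i$ of $z\in U_i$ is adjacent to every $z'\in U$, for then a union of sets $Q_i$ has only four different traces on its complement. By $C_4$-freeness, $l$ has no neighbor in $V$. Since $U\cup K$ is not a cutset, there is a shortest light path from $l$ to a vertex $l_1$ with a neighbor $y\in V$. Let $l_0$ precede $l_1$, and suppose that $z'\nsim l$. By $(*)$, $z\sim l_0$ and $z'\nsim l_0$. By $C_4$-freeness, $z\nsim l_1$, and then $z'\nsim l_1$. Now $z',y,l_0,l_1$ violate $(*)$.
\end{proof}

\begin{corollary}\label{cor:comp}
If $G$ has no parallel rungs and $s\in V(G)$, then the number of components of $G\setminus N[s]$ is bounded by an absolute constant.
\end{corollary}
\begin{proof}
Otherwise, take many components, and in each one the interior of an induced path $u,d^1,\dots,d^m,v$ between two nonadjacent neighbors of $s$. Here $m\geq2$. The rows $u,v$ are firm, by $\pa{d^2_1,d^1_1,u_1,s,u_2,d^1_2,d^2_2}$. A constant with neighbors in many components is adjacent to $s$. So Lemma~\ref{lem:ear}(d) yields a pentagon or a theta with ends adjacent to $s$. The former gives a $C_4$, and the latter contradicts Lemma~\ref{lem:theta}(b).
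\end{proof}

\subsection{Double pentagons}

A {\em double pentagon} consists of an edge $ab$, a clique $\{x_1,\dots,x_{30}\}\subseteq\cX$, and stable sets $\{w_1,\dots,w_{30}\}\subseteq\cY$ and $\{z_1,\dots,z_{30}\}\subseteq\cZ$, such that $x_i$ is the only neighbor of $w_i$, and of $z_i$, in the clique.

\begin{lemma}\label{lem:double}
Given a double pentagon, we can in polynomial time either find a reduct of $G$ or determine that $G$ is not $k$-colorable.
\end{lemma}
\begin{proof}
Call the $x_i$ {\em marks}, and call a vertex of $\cY\cup\cZ$ {\em small} if it is adjacent to at most one mark. The other vertices of $\cY\cup\cZ$ are complete to the marks: if $y\in\cY$ is adjacent to $x_1,x_2$ but not $x_3$, we get $\pa{w_2,y,x_1,x_3,z_3,b,z_4}$. A vertex of $\cX$ has at most one neighbor among the $w_i$, and at most one among the $z_i$. Below, $g,h,j$ are distinct indices that avoid such exceptional adjacencies for the vertices at hand.

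No $s\in\cX$ is adjacent to $x_1$ but not $x_2$, by $\pa{s,x_1,x_2,z_2,b,a,w_g}$. No $s\in\cA$ is adjacent to $x_1$ but not $x_2,x_3$, by $\pa{w_1,s,b,z_2,x_2,x_3,w_3}$. The vertices of $\cA$ mixed on the marks are therefore pairwise adjacent and all miss the same mark, which we discard. The other marks then lie in one twin class $X^\circ$ of $G\setminus(\cY\cup\cZ)$.

\begin{claim}
Let $y\in\cY$ be small, with a neighbor $x\in X^\circ$. Then all neighbors of $y$ in $\cY$ are adjacent to $x$, and all neighbors of $y$ in $\cX$ lie in $X^\circ$.
\end{claim}
\begin{cproof}
The path $y,x,x_g,z_g,b,z_h$ shows that each such neighbor is adjacent to $x$ or $x_g$, and hence adjacent or equal to $x$. Let $x'\in\cX$ be a neighbor of $y$, and let $s\in\cX\cup\cA$ distinguish $x'$ from $X^\circ$. If $s\nsim x'$, then $s\nsim y$, so $s\in\cX$, and we get $\pa{s,x_g,x',y,a,b,z_h}$. If $s\sim x'$, we get $\pa{s,x',x_g,z_g,b,a,w_h}$ for $s\in\cX$, and $\pa{y,s,b,z_g,x_g,x_h,w_h}$ for $s\in\cA$.
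\end{cproof}

A {\em cell} is a path $y,x,z$ with $x\in X^\circ$ and with $y\in\cY$ and $z\in\cZ$ small. Let $Y$ and $Z$ be the sets of first and last vertices of cells, and set $X:=N(Y\cup Z)\cap X^\circ$.

\begin{claim}
No vertex outside $X\cup Y\cup Z$ is mixed on $X$, $Y$, or $Z$.
\end{claim}
\begin{cproof}
This is now clear for vertices of $\cX$, for small vertices, and for vertices of $\cA$ complete to $X^\circ$. Let $s\in\cY$ not be small. It is adjacent to each $x\in X$ that has a neighbor $z\in Z$, by $\pa{z_h,b,z,x,x_g,s,w_j}$. So it is complete to $Y$, and then to $X$. The set $\cZ$ is symmetric.

Finally, let $s\in\cA$ be anticomplete to $X^\circ$ and mixed on $Y$. Comparing with a cell $w_j,x_j,z_j$, we find cells $y,x,z$ and $y',x',z'$, joined only by the edge $xx'$, with $s\sim y$ and $s\nsim y'$. By $\pa{y',x',x,y,s,b,z_g}$, we have $s\sim z_g$, and likewise $s\sim z_h$. Then $s$ misses $z$ and $w_h$, and we get $\pa{z,x,x_g,z_g,s,a,w_h}$.
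\end{cproof}

The components of $G[Y]$ are twin classes with disjoint traces on $X$, and $N(Y)\setminus X$ is a clique. Let $A$ be the part of this clique that is anticomplete to $X$, and define $A'$ in the same way for $Z$. These sets are disjoint, and each $s\in A$ is adjacent to each $s'\in A'$, by $\pa{w_1,s,w_2,x_2,z_2,s',z_3}$.

A $k$-coloring of $G\setminus(Y\cup Z)$ extends to the twin class of $y\in Y$ exactly when at least $\max\{0,|N[y]|-k\}$ neighbors of $y$ in $X$ have colors used on $A$. Call this number the {\em demand} of the class. The same holds for $Z$ and $A'$. By bipartite matching, test whether all these classes can be assigned pairwise disjoint sets of neighbors in $X$, of sizes equal to their demands. If not, then $G$ is not $k$-colorable.

Otherwise, since colors on $X$ can be permuted freely, only the total demands $d$ of $Y$ and $d'$ of $Z$ matter. Keep only $w_1,x_1,z_2,x_2,x_3$ from $X\cup Y\cup Z$, and replace them by (possibly empty) cliques of sizes $k-|N(Y)\setminus X|$, $d$, $k-|N(Z)\setminus X|$, $d'$, and $|X|-d-d'$. The result is a reduct.
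\end{proof}

\subsection{Weaves}

Let $ab$ be an edge, let $X^\circ$ be a twin class of $G[\cX]$, and let $\hat Y$ and $\hat Z$ be maximal cliques of $G[\cY]$ and $G[\cZ]$. Let $X^\bullet$ be the set of vertices of $X^\circ$ that have nonneighbors in both $\hat Y$ and $\hat Z$. We say that $y\in\cY$ and $z\in\cZ$ {\em overlap} if $X^\bullet$ contains {\em witnesses} $x_{11},x_{10},x_{01},x_{00}$ adjacent to both, only $y$, only $z$, and neither, respectively. A {\em weave} is a pair of nonempty sets $Y\subseteq\hat Y$ and $Z\subseteq\hat Z$ such that $Y\cup Z$ is a component of the overlap graph on $\hat Y\cup\hat Z$.

\begin{lemma}\label{lem:weave}
Suppose that $G$ has no parallel rungs. Let $(Y,Z)$ be a weave, and let $X$ be the set of vertices mixed on $Y$ or on $Z$. Then $X$ is a clique. Moreover, it has a partition $M,X_1,\dots,X_c$, with $c$ bounded by an absolute constant, such that:
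\begin{itemize}
\item all vertices mixed on $M$ lie in $Y\cup Z$;
\item for each $h$, the vertices mixed on $X_h$ all lie in $Y$, all lie in $Z$, or all lie outside $Y\cup Z$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $y_0\in\hat Y$ and $z_0\in\hat Z$ be any vertices anticomplete to $X^\bullet$; they exist since traces are nested. An overlapping pair $y\in Y$, $z\in Z$ gives the induced paths
\[\Pi_1:=y,a,b,z,x_{01},x_{00}\qquad\text{and}\qquad\Pi_2:=a,y,x_{10},x_{01},z,z_0.\]
Order $Y$ by traces on $X^\bullet$. The vertices overlapping a given $z$ form an interval. So, by connectivity, any two consecutive vertices of $Y$ overlap a common $z\in Z$, with common witnesses. For a vertex $x$ mixed on $Y$, we always choose such a pair $y,y'$ with $x\sim y$ and $x\nsim y'$, together with $z$ and the witnesses. Let $X_Y$ be the set of vertices mixed on $Y$. Call a vertex of $\cX\setminus X^\circ$ {\em far} if it is anticomplete to $X^\circ$. By $\Pi_1$, and by the same path with $y_0$ in place of $y$, far vertices are anticomplete to $Y\cup Z\cup\{y_0,z_0\}$. All statements below have mirror images for $Z$.

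\begin{claim}
$X\subseteq\cX$, and each vertex of $X$ is adjacent to all other vertices of $\cX$ that are not far. Each vertex of $X_Y$ lies in $X^\bullet$ or is complete to $\hat Z$.
\end{claim}
\begin{cproof}
Let $x\in X_Y$. If $x\in\cY$, then $\Pi_2$ for $y'$ makes $x$ adjacent to $x_{10}$ or $x_{01}$, hence to $x_{10}$, hence to $y'$. If $x\in\cA$, then $\pa{y',y,x,b,z,x_{01},x_{00}}$ makes $x$ adjacent to $z$, $x_{01}$, or $x_{00}$, hence to $x_{11}$, hence to $y'$. So $x\in\cX$, and $x$ is not far. Also $x\nsim y_0$, by $[x,y_0,y',x_{10}]$.

Suppose that $s\in\cX$ is not far and misses $x$. Then $s\nsim y$ by $[s,y,x,x_{00}]$, and so $s\nsim y_0$. At most one of $s,x$ is adjacent to $z$. According as $s$, $x$, or neither is, we get
\[\pa{y_0,y,x,x_{00},s,z,b},\qquad\pa{s,x_{00},x,z,b,a,y_0},\qquad\pa{s,x_{00},x,y,a,b,z}.\]
If $x$ has a nonneighbor in $\hat Z$, we may choose $z_0\nsim x$. Then $x$ has no far neighbor $s$, by $\pa{s,x,x_{10},y',a,b,z_0}$. So $x\in X^\circ$, and hence $x\in X^\bullet$.
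\end{cproof}

In particular, $X\cup X^\circ$ is a clique. Next, note that if $v\in\cY$ is complete to $Y\setminus\{v\}$ and overlaps some $z\in Z$, then $v\in Y$. Indeed, let $y\in Y$ overlap $z$, and choose witnesses common to $v$ and $y$. By $\Pi_2$, a vertex of $\hat Y$ that misses $v$ is adjacent to $x_{10}$ or $x_{01}$, hence to $x_{10}$, hence to $v$. So $v\in\hat Y$ by maximality, and $v\in Y$.

\begin{claim}
No vertex of $(\cY\setminus Y)\cup\cA$ is mixed on $X_Y$. A vertex of $\cA$ with a neighbor in $X$ is complete to $N(Y\cup Z)\cap(X\cup X^\circ)$.
\end{claim}
\begin{cproof}
Let $v\in(\cY\setminus Y)\cup\cA$ have a neighbor $x\in X_Y$. Then $v\sim y$, and so $v$ is complete to $Y$. If $v\in\cY$ is mixed on $X_Y$, then its trace lies between those of two vertices of $Y$. So it overlaps a vertex of $Z$, a contradiction.

Let $v\in\cA$. Call $u\in Y\cup Z$ {\em absorbed} if $v$ is adjacent to $u$ and to a nonneighbor of $u$ in $X\cup X^\circ$. Then $v$ is complete to the trace of $u$ on this clique. The vertex $y'$ is absorbed. If $u\in Y$ is absorbed and overlaps $u'\in Z$, then $v$ is adjacent to the witnesses $x_{11},x_{10}$, and so $u'$ is absorbed. By symmetry and connectivity, all vertices are absorbed.
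\end{cproof}

\begin{claim}
After deleting from $X_Y$ at most three sets on which no vertex of $Y$ is mixed, the vertices of $\cZ\setminus Z$ have boundedly many traces on $X_Y$.
\end{claim}
\begin{cproof}
Let $v\in\cZ\setminus Z$ and $x\in X_Y$. If $v$ is anticomplete to $Z$, then $v\sim x$ exactly when $z\nsim x$, by $[v,x,z,b]$ and $\pa{y_0,y,x,x_{01},z,b,v}$. So let $v$ be complete to $Z$. If $v$ is adjacent to one vertex of $X_Y\setminus X^\bullet$, then $v\in\hat Z$, and so $v$ is adjacent to all of them.

Since $v$ overlaps no vertex of $Y$, its trace on $X^\bullet$ is contained in the traces of all vertices of $Z$, or contains them all. Call $v$ {\em low} or {\em high} accordingly. For the same reason, no vertex of $Y$ is mixed on $N(v)\cap X^\bullet$ if $v$ is low, or on $X^\bullet\setminus N(v)$ if $v$ is high. Partition $X^\bullet$ by traces on $Y$. High vertices have nested traces, so their nonneighbors all lie in one part. Suppose that low vertices $v_1,v_2,v_3$ have neighbors $x_1,x_2,x_3$ in three different parts. They are pairwise nonadjacent, and we may assume that some $y\in Y$ is adjacent to $x_1$ but not $x_2$. This gives $\pa{v_3,b,v_2,x_2,x_1,y,y_0}$.
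\end{cproof}

\begin{claim}
Far vertices have boundedly many traces on $X_Y$.
\end{claim}
\begin{cproof}
Fix an overlapping pair $y^*,z^*$ with witnesses $x^*_{ij}$. Let $B$ be a component of the set of far vertices that has a neighbor $x\in X_Y$. Then $x$ is complete to $\hat Z$. It is also complete to $B$, by $\pa{v',v,x,x_{10},y',a,b}$. By Corollary~\ref{cor:comp}, it suffices to show that every neighbor $s\notin B$ of a vertex $v\in B$ is adjacent to $x^*_{11}$.

This is clear for $s\in\cX$. For $s\in\cY$, use $\pa{v,s,a,y^*,x^*_{11},z^*,z_0}$ if $s\nsim y^*$, and $\pa{v,s,a,b,z^*,x^*_{01},x^*_{00}}$ if $s\sim y^*$. The set $\cZ$ is symmetric. If $s\in\cA$ misses $x$, then it misses $y,z,z_0$, hence also $x_{10},x_{01}$, and it extends $\Pi_2$. So $s\sim x$, and the second claim applies.
\end{cproof}

Let $M:=X_Y\cap X_Z$. Then $M\subseteq X^\bullet$, so the first two claims show that $M$ is as required. Each vertex of $X_Y\setminus M$ is complete or anticomplete to $Z$, and so the four claims give the required partition of $X_Y\setminus M$. The set $X_Z\setminus M$ is symmetric.
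\end{proof}

\begin{lemma}\label{lem:weavered}
There is a constant $C$ with the following property. If $G$ has no parallel rungs, then from a weave that meets more than $C$ twin classes, we can find a reduct of $G$ in polynomial time.
\end{lemma}
\begin{proof}
Use the notation of Lemma~\ref{lem:weave}; the partition is computable from its proof. The closed neighborhoods of the vertices of $Y$ are nested. Set $n(y):=|\{y'\in Y\mid N[y']\supseteq N[y]\}|$. Given a $k$-coloring of $G\setminus(Y\cup Z)$, let $\kappa$ be the number of colors absent from $N(Y)\setminus X$, and let $B$ be the set of vertices of $X$ that have such colors. The coloring extends to $Y$ if and only if
\begin{equation}\label{eq:y}
|B\cap N(y)|\leq\kappa-n(y)
\end{equation}
for all $y\in Y$. Primes denote the corresponding objects for $Z$.

By permuting colors within the parts $X_h$, we can make $|B\cap X_h\cap N(y)|$ equal to its least possible value, $\max\{0,|B\cap X_h|-|X_h\setminus N(y)|\}$, for all $h$ and $y$. We can do the same for $Z$ simultaneously. Then~\eqref{eq:y} reads $|B\cap M\cap N(y)|\leq\gamma(y)$, where
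\[\gamma(y):=\min_{S\subseteq\{1,\dots,c\}}\Big(\kappa-\sum_{h\in S}|B\cap X_h|+\sum_{h\in S}|X_h\setminus N(y)|-n(y)\Big).\]
Let $m$, $m'$, $t$ be the sizes of $B\cap M$, $B'\cap M$, $B\cap B'\cap M$. The constraints for one pair $y,z$ imply
\begin{equation}\label{eq:pair}
\begin{gathered}
\gamma(y)\geq0,\quad\gamma'(z)\geq0,\quad\gamma(y)+|M\setminus N(y)|\geq m,\quad\gamma'(z)+|M\setminus N(z)|\geq m',\\
\gamma(y)+\gamma'(z)+|M\setminus(N(y)\cup N(z))|\geq t,\\
\gamma(y)+\gamma'(z)+|M\setminus(N(y)\cap N(z))|\geq m+m'-t.
\end{gathered}
\end{equation}

Conversely, suppose that~\eqref{eq:pair} holds for all pairs. The subsets of $M$ of size at most $m$ with at most $\gamma(y)$ elements in each $N(y)$ form a matroid. Its rank function is $r(R)=\min\{|R|,m,\min_y(\gamma(y)+|R\setminus N(y)|)\}$, and so $r(M)=m$. Define $r'$ likewise. For all $R\subseteq M$, \eqref{eq:pair} gives
\[r(R)+r'(M\setminus R)\geq t\qquad\text{and}\qquad|M\setminus R|+r(R)+r'(R)\geq m+m'-t.\]
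By the matroid intersection and union theorems~\cite{Schrijver}, some pair of bases has at least $t$ common elements, and some pair has at most $t$. By single exchanges, some pair has exactly $t$. So after permuting the colors on $M$, the coloring extends to $G$.

Expanding the minima in $\gamma$ and $\gamma'$ turns~\eqref{eq:pair} into boundedly many inequalities $\psi(y,z)\geq\lambda$. Here $\psi$ does not depend on the coloring, and $\lambda$ does not depend on $y,z$. For each $\psi$, mark a pair that minimizes it. Also mark a vertex of least degree in each of $Y,Z$. Let $C$ bound the number of marked vertices. Obtain $G'$ by deleting edges so that each vertex of $Y$ (resp.\ $Z$) becomes a twin of the marked vertex of $Y$ (resp.\ $Z$) with the largest closed neighborhood contained in its own. This does not change $n$ or $n'$ on marked vertices. So a $k$-coloring of $G'$ yields~\eqref{eq:pair} for the marked pairs, and hence for all pairs. Thus $G'$ is a reduct.
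\end{proof}

A $(P_7,C_4)$-free graph is {\em reduced} if it has no clique-cutset, no parallel rungs, no double pentagon, and no weave that meets more than $C$ twin classes.

\section{Reduced graphs: clique rows}\label{sec:clique}

Throughout this section and the next, $G$ is reduced and has a large set $T$ as in Theorem~\ref{thm:OS}. We work toward a contradiction.

\subsection{Live rows}

A nonconstant row is {\em live} if every set of bounded cut-rank that contains many of its entries contains many vertices of $T$. Rows of distinct vertices of $T$ are live. A row coupled with a live row is live, because on any large set of indices the adjacency matrix between two coupled rows has large rank. By the choice of $T$, no set of bounded cut-rank both contains and omits many entries of a live row.

\begin{lemma}\label{lem:block}
Consider many sets $Q_J$, each containing many entries of a fixed live row, with no vertex in many of them. Then there are twenty rows, indexed by many of the $J$ and with $J$-th entries in $Q_J$, with the following property. For any two of them, $q$ and $q'$, some row $s$ with $s_J\notin Q_J$ distinguishes $q$ from $q'$ and is coupled with one of them.
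\end{lemma}
\begin{proof}
If many $Q_J$ had bounded cut-rank, then each of these would omit boundedly many entries, and some entry would lie in many of them. So we may assume that all have large cut-rank. Process the sets in order. In $Q_J$, choose twenty new vertices with different traces on $V(G)\setminus Q_J$, but with the same trace on the set of all vertices chosen earlier. Then choose a distinguishing vertex for each pair. This is possible for many steps. Now $s_J$ distinguishes $q_J,q'_J$, but no later entries of $q,q'$.
\end{proof}

In each application, we sort rows into fewer than twenty kinds, so that $q,q'$ may be assumed to be of the same kind.

\subsection{Forks}

A {\em fork} is a triple $(y,x,z)$ of clique rows in which $y,z$ are coupled with $x$ and anticomplete to each other.

\begin{lemma}\label{lem:fork}
For every fork $(y,x,z)$, there is an edge $ab$ with $y\subseteq\cY$, $x\subseteq\cX$, and $z\subseteq\cZ$.
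\end{lemma}
\begin{proof}
Let $a',a$ be the last two vertices of the path from $x$ to $y$ in Lemma~\ref{lem:stair}(b), and let $b',b$ be those of the path from $x$ to $z$. By $C_4$-freeness, $a\nsim z$ and $b\nsim y$. If $a'\sim z$, $b'\sim y$, or $a\sim b$, then we have the required edge. Otherwise $a'\nsim b$, by $\pa{\bar x,x,y,a,a',b,z}$, and symmetrically $b'\nsim a$. Then $a'\nsim b'$, by $\pa{\bar x,x,y,a,a',b',b}$. Now we get $\pa{a',a,y,x,z,b,b'}$.
\end{proof}

The next lemma is about single vertices. It supplies the twin classes that we need to find weaves.

\begin{lemma}\label{lem:twins}
Let $ab$ be an edge, and let $y_0,y,x,x',z,z_0$ be an induced path with $y_0,y\in\cY$, $x,x'\in\cX$, and $z,z_0\in\cZ$. Then $x,x'$ are twins in $G[\cX]$, provided that one of the following holds:
\begin{enumerate}[(a)]
\item some $y^+\in\cY\cap N(y_0)$ and $z^+\in\cZ\cap N(z_0)$ are complete to $\{x,x'\}$;
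\item $\cX$ contains a clique $\{x,x',x_{11},x_{00}\}$ anticomplete to $\{y_0,z_0\}$, with $x_{11}$ complete and $x_{00}$ anticomplete to $\{y,z\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that $s\in\cX$ is adjacent to $x$ but not $x'$. Then $s\nsim z$. We have $s\sim y_0$ by $\pa{s,x,x',z,b,a,y_0}$, and $s\sim z_0$ by $\pa{z_0,z,x',x,s,y_0,a}$. In case (a), $s$ is adjacent to $y^+$ and $z^+$, and hence to $x'$. In case (b), $s\sim y$, and so $s\sim x_{00}$ by $\pa{s,y,a,b,z,x',x_{00}}$. Then $s\sim x_{11}$, and hence $s\sim z$. Both are contradictions.
\end{proof}

\begin{lemma}\label{lem:sides}
A set of at least two clique rows that is connected by couplings can be partitioned into {\em sides}, each consisting of pairwise complete rows, in one of the following ways.
\begin{enumerate}[(a)]
\item There are two sides, and every row of one is coupled with every row of the other.
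\item There are three sides $Y,X,Z$, containing the rows of a fork $(y,x,z)$. Each row of $X$ is coupled with all rows of $Y\cup Z$, or else is coupled with all rows of one of $Y,Z$ and complete to the other. For any edge as in Lemma~\ref{lem:fork}, the sides lie in $\cY,\cX,\cZ$, respectively.
\item There are four sides, and $x\to y\to v\to z\to x$ for all rows $x,y,v,z$ in the respective sides.
\end{enumerate}
\end{lemma}
\begin{proof}
If there is no fork, then Proposition~\ref{prop:rows} gives (a). So take a fork $(y,x,z)$ and its edge $ab$. Let $Y,Z$ be the classes of $y,z$ in Proposition~\ref{prop:rows}(b). Let $X$ consist of $x$ and all rows that are complete to $x$ and coupled with $y$ or $z$. By $C_4$-freeness, the rows of $X$ lie in $\cX$, and a row $y'\in Y$ misses $b$. Also $y'\sim a$, by $\pa{\bar x,x,z,b,a,y,y'}$. The same holds for $Z$.

\begin{claim}
No row of $X$ is anticomplete to $y$ or to $z$.
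\end{claim}
\begin{cproof}
Suppose that $x'\in X$ is anticomplete to $z$, and say $x\to y$. Consider indices away from the ends of $I$, with $j>i+1$ if $x\to z$, and $j<i-1$ if $z\to x$. For $h<i$, the vertices $x_{i-1},x'_h,x_{i+1},x'_{i+1}$ are adjacent to both, only the first, only the second, and neither of $y_i,z_j$. By Lemma~\ref{lem:twins}(b), with extreme entries as $y_0,z_0$, the vertices $x'_h$ and $x_{i+1}$ are twins in $G[\cX]$. So all these entries of $x,x'$ lie in one twin class, and many entries of $y$ lie in one weave, a contradiction.
\end{cproof}

In particular, any two rows of $X$ have common neighbors in $y$ and $z$, and so are complete to each other.

\begin{claim}
Every clique row $s$ coupled with a row $x'\in X$ lies in $Y\cup Z$.
\end{claim}
\begin{cproof}
Suppose not, and say $x'$ is coupled with $y$. By Proposition~\ref{prop:rows}, $s$ is anticomplete to $y$. It is not anticomplete to $z$, for otherwise it misses $a,b$, and we get $\pa{\bar s,s,x',z,b,a,y}$. By Proposition~\ref{prop:rows} again, $x'$ is not coupled with $z$, and $x$ is not coupled with $s$. By the first claim, applied also to the fork $(y,x',s)$, the row $x'$ is complete to $z$, and $x$ is complete to $s$. This gives $[x,s,z,x']$.
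\end{cproof}

Thus (b) holds, unless some row $v$ anticomplete to $x$ is coupled with a row of $Y\cup Z$, which we may take to be $y$. By $C_4$-freeness, $v$ is not complete to $z$. Suppose that it is anticomplete to $z$, and let $a'b'$ be an edge for the fork $(x,y,v)$, with $b'\sim v$. Then $b'\nsim z$ by $\pa{\bar y,y,v,b',z,x,\bar x}$, and symmetrically $b\nsim v$. Next, $b\nsim b'$ by $\pa{\bar y,y,v,b',b,z,x}$. We have $a\sim v$ by $\pa{\bar x,x,z,b,a,y,v}$, and then $a\sim b'$ by $\pa{\bar x,x,z,b,a,v,b'}$. Symmetrically, $a'\sim b$. Now we get $[a,a',x,y]$ or $[a,b,a',b']$.

So $v$ is coupled with $z$. The four staircases are oriented cyclically, since otherwise suitable entries induce a $C_4$. Applying the above to each of the four forks in this cycle gives (c).
\end{proof}

\subsection{Cutting the staircases}

\begin{lemma}\label{lem:existsstable}
There is a live stable row.
\end{lemma}
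\begin{proof}
Suppose not. Lemma~\ref{lem:block}, applied to disjoint subsets of $T$, gives a live staircase. Extend the system so that the rows connected to it by couplings have as many sides as possible. Choose one row from each side so that rows from consecutive sides are coupled, and call their entries {\em marks}. Let $I=\{1,\dots,n\}$.

For each staircase $x\to y$ of chosen rows, take $\hat X,\hat Y$ from Lemma~\ref{lem:stair}. Keep only those vertices of $\hat X$ (resp.\ $\hat Y$) that have ten neighbors and ten nonneighbors in $y$ (resp.\ $x$). With three sides, we further keep only vertices in the appropriate one of $\cY,\cX,\cZ$. With four sides, we keep only vertices that lie in both cliques of their side. The {\em position} of $p\in\hat X$ is its number of nonneighbors in $y$, and that of $q\in\hat Y$ is its number of neighbors in $x$. Thus a vertex has one or two positions.

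Form a digraph with an arc from $q$ to $p$ if $p\sim q$, and from $p$ to $q$ otherwise. Since traces are nested, an arc raises the position by at most one, and a shortest directed path has no three consecutive arcs in one staircase.

\begin{claim}
The two positions of a vertex differ by a bounded amount, and positions rise by a bounded amount along directed paths.
\end{claim}
\begin{cproof}
This is clear for two sides. Suppose that there are three. We apply Lemma~\ref{lem:twins}(a) with the first and last marks as $y_0,y^+,z_0,z^+$. If $z\to x\to y$ (or the reverse), it shows that all vertices with two positions are twins of $x_3$ in $G[\cX]$. Otherwise, it shows that two such vertices are twins whenever the two staircases order them strictly and oppositely.

Suppose that many indices lie between the two positions of a vertex $x^*$. The corresponding marks $x_h$ are twins of $x^*$. For $i,j$ in this range, these marks realize three of the four adjacency patterns to $y_i,z_j$. The vertex $x^*$ realizes the fourth, either for all $j>i+1$ or for all $j<i-1$. So many marks lie in one weave, a contradiction.

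A long shortest path has a long subpath $x^0,u^1,x^1,\dots,u^m,x^m$, where each $x^j$ has two positions, and the $u^j$ lie alternately in $\cY$ and $\cZ$. As the path is shortest, $u^j$ sends an arc to $x^h$ exactly when $h=j$ or $h\leq j-2$. It follows that all $x^h$ are twins, and that for $2\leq j\leq m-2$ the vertices $x^0,x^{j-1},x^j,x^m$ witness that $u^j,u^{j+1}$ overlap. Again a weave meets many twin classes. So shortest paths have bounded length.

Suppose now that there are four sides. Vertices of opposite sides have incomparable traces on a row of marks, and so are nonadjacent. Four vertices $x,y,v,z$, one from each side, do not induce a $C_4$. Nor do they form a stable set, by $\pa{x,x_3,y,y_2,v,v_1,z}$. Taking three of them to be marks bounds the difference between the positions of the fourth. The same two facts show that three consecutive arcs going the same way around the cycle can be replaced by one arc.

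So a long shortest path runs back and forth through three consecutive sides, say those of $z,x,y$. Take a mark $v_i$ slightly beyond the position of its start. Call a vertex on the side of $y$ {\em early} if it is adjacent to $v_i$, and one on the side of $z$ {\em early} if it misses $v_i$. The two facts show that the path leads from early vertices only to early vertices. This bounds its positions.
\end{cproof}

Let $L_i$ be the set of vertices reachable from $x_i$. Up to a bounded error in positions, it consists of the vertices of position at most $i$. For many long, widely spaced intervals $J=\{l,\dots,r\}$, set $Q_J:=L_r\setminus L_l$. Lemma~\ref{lem:block} gives rows $q,q'$ lying in the same cliques, and a row $s$. The rows $q,q'$ are coupled with marks, so $s$ is live, and hence a clique row. By Lemmas~\ref{lem:sides} and~\ref{lem:stair}(a), we may assume that $s_J$ is a vertex of our digraph, in a clique facing $q_J,q'_J$. If $s_J\in L_l$, then both arcs between these vertices enter $s_J$. If $s_J\notin L_r$, then both leave it. So $s$ does not distinguish $q,q'$, a contradiction.
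\end{proof}

\section{Reduced graphs: stable rows}\label{sec:stable}

The goal of this section is to show that there is no live stable row. The {\em cluster} of a stable row consists of the stable rows connected to it by a sequence of matched stable rows. An ear is {\em live} if its interior rows are.

\subsection{Finding a pentagon}

\begin{lemma}\label{lem:const}
Every live ear with a constant end is a pentagon. No constant distinguishes two rows in the cluster of a live row.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:theta}(a), no theta is live. So if one end of a live ear is constant, then the other end sees no row in the cluster of the interior, since freezing would give an ear with two constant ends. Lemma~\ref{lem:ear}(b) now gives the first statement.

Let $d,d'$ be matched live stable rows, and let $s$ be a constant adjacent to $d$ only. By Corollary~\ref{cor:comp}, we may assume that all entries of $d'$ lie in one component of $G\setminus N[s]$. Take paths in this component from $d'_i$ to a fixed vertex. Let $x$ be the first firm row on these paths, and let $z$ precede it. A shortest path from $s$ to $x$ through $d$ and these rows is an ear, so it is the pentagon $(s,d,x)$. This gives $\pa{d'_1,d_1,s,d_2,x_2,x_3,z_3}$.
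\end{proof}

The next proof adapts the path-growing argument of Gy\'arf\'as~\cite{Gyarfas}.

\begin{lemma}\label{lem:findpent}
The cluster of every live stable row $t$ contains the stem of a pentagon.
\end{lemma}
\begin{proof}
Suppose not. By Lemma~\ref{lem:ear}(d), no ear has its interior in the cluster. Call $B$ {\em peripheral} if it is a component of $G\setminus N[A]$ for a nonempty connected set $A$.

First, no row $u$ of the cluster lies in $N(B)$ for a fixed peripheral $B$. Otherwise, take shortest paths from $u_i$ through $A$ and through $B$ to fixed vertices; their first firm rows are the ends of an ear.

Second, let $S$ be the union of two sets, each of the form $N[v]$, or $N(B)$ with $B$ peripheral. Then the entries of $t$ meet boundedly many components of $G\setminus S$. Otherwise, for each such component take two nonadjacent neighbors of it and a path through it between them. The interior rows are in the cluster of $t$, so one end is a stable row. This contradicts the previous paragraph or Lemma~\ref{lem:const}.

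By Corollary~\ref{cor:comp}, some component $B$ of $G\setminus N[t_1]$ contains many entries. Suppose that a peripheral set $B$ contains $m\geq2$ entries. One of two nonadjacent vertices of $N(B)$, say $v$, is adjacent to at most $(m+1)/2$ of them. Replace $B$ by a component of $G[B\setminus N(v)]$ with the most entries. The new set is smaller, is peripheral, and retains a fraction of the entries that is bounded away from zero. So the number of entries drops many times. After reindexing, we get many peripheral sets $B_1\supseteq B_2\supseteq\cdots$ with $t_j\in B_j\setminus B_{j+1}$.

By Ramsey's theorem and our two observations, we may assume that for all $l<i<j<r$, the vertices $t_i,t_j$ lie in one component of $G[B_l\setminus N[B_r]]$. Join $t_j$ to $t_{j+1}$ by a path in $B_{j-1}\setminus N[B_{j+2}]$. Paths whose indices differ by at least three are anticomplete to each other. So their union contains a long induced path, a contradiction.
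\end{proof}

\subsection{Rows attached to a pentagon}

We begin with a lemma about single vertices.

\begin{lemma}\label{lem:cross}
Let $u_1,u_2,\dots$ be pairwise nonadjacent neighbors of $a$, with neighbors $f_1,f_2,\ldots\notin N[a]$ that form a clique. Let $v,v'\in N(a)$, and suppose that $u_1$ is adjacent only to $v$, $u_2$ only to $v'$, and $u_3$ to neither. Then $v\nsim v'$, and no $u_j$ is adjacent to both.
\end{lemma}
\begin{proof}
Suppose that $v\sim f_1$ and $v'\sim f_2$. Then $v\nsim v'$, by $[v,f_1,f_2,v']$. If both were adjacent to $u_j$, then both would be adjacent to $f_j$, giving $[v,a,v',f_j]$. So by symmetry, let $v'\nsim f_2$. Now use $\pa{u_1,v,v',u_2,f_2,f_3,u_3}$ and $\pa{u_1,v,u_j,v',u_2,f_2,f_3}$.
\end{proof}

In the rest of this section, $(a,w,x)$ is a live pentagon. By Lemma~\ref{lem:const}, $a$ is complete to the cluster of $w$, and any row sees all rows of the cluster in the same directions. A row that sees $w$ lies in $N[a]$.

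A {\em cover} of $w$ is a row that sees $w$ and is coupled with it. It is a {\em step} if it sees $w$ in only one direction, and {\em local} otherwise. A cover has {\em type $\alpha$} if it is anticomplete to $x$, and {\em type $\beta$} otherwise.

\begin{lemma}\label{lem:attach}
All the following hold.
\begin{enumerate}[(a)]
\item No clique row anticomplete to $a$ is coupled with $x$. The bases of pentagons with apex $a$ are pairwise equal or complete.
\item Let $y$ see $w$ and have a neighbor in a row that is anticomplete to $a$ and equal or complete to $x$. Then $y_i\sim x_j$ exactly when $y_i\sim w_j$. The clique rows coupled with $x$ are precisely the $\beta$-covers, and they are steps.
\item A firm row with a neighbor in a row $z$ of the cluster of $w$ either sees $w$, or is the base of a pentagon with apex $a$ and stem $z$.
\item No step distinguishes two rows of the cluster.
\item Steps of the same type see $w$ in the same direction. Steps of different types that are both adjacent to $w$ are adjacent.
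\end{enumerate}
\end{lemma}
\begin{proof}
(a) A staircase between $x$ and $y$ contains an induced path $x_i,\bar x,y,\bar y$, which gives $\pa{\bar w,a,w_i,x_i,\bar x,y,\bar y}$. If $(a,u,f)$ is a pentagon, then $f$ is not anticomplete to $x$, by $\pa{f_1,f_2,u_2,a,w_3,x_3,x_4}$.

(b) Call the given row $f$. The first statement follows from $[y_i,w_j,x_j,f]$ and $[y_i,a,w_j,x_j]$. The second follows from the first, from (a), and from Proposition~\ref{prop:rows}.

(c) Let $y$ be such a row that does not see $w$. If $y\nsim a$, use Lemma~\ref{lem:const}. If $y\sim a$, then $y$ does not see $x$, and so is anticomplete to it. An ear from $y$ to $x$ through the cluster now contradicts Lemma~\ref{lem:ear}(c).

(d) Let $d,d'$ be matched rows of the cluster, and let a step $c$ be adjacent to $d$ only. Fix an index, and choose other indices $g,j$ on opposite sides of it, with $c\sim w_j$ and $c\nsim w_g$. For type $\alpha$, we get $\pa{d',d,c,w_j,x_j,x_g,w_g}$. For type $\beta$, (b) shows that $x$ is not adjacent to both $d,d'$. So the cluster contains matched rows $u\sim x$ and $z\nsim x$, and we get $\pa{z_g,u_g,x_g,x_j,c,d,d'}$.

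(e) Let $c$ see $w$ backward, and $c'$ forward. If both have type $\beta$, then suitable entries are adjacent and have incomparable traces on $x$. If both have type $\alpha$, then $c'_4$ misses $c_0,c_2$ by Lemma~\ref{lem:cross}, and we get $\pa{c'_4,w_5,x_5,x_1,w_1,c_2,c_0}$. For the second statement, we may assume that the directions are opposite and, by symmetry, that $c'$ has type $\alpha$. Then $c_2\sim c'_2$, by $\pa{x_4,x_3,w_3,c'_2,w_2,c_2,w_1}$.
\end{proof}

A {\em satellite} is a stable row that is not a stem, but is adjacent to a stem $u$ and to a local cover of $u$.

\begin{lemma}\label{lem:sat}
Every row $z$ in the cluster of $w$ is a stem (with apex $a$) or a satellite. Every clique row coupled with $z$ is a base of $z$, or a cover of a stem in the cluster.
\end{lemma}
\begin{proof}
No induced path consists of a base followed by three rows of the cluster, since two copies of it would contain a $P_7$. The same holds for a local cover in place of a base, since we could prepend $\bar x,x_j,w_j$. We refer to these facts as $(\dagger)$.

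Let $L$ be the set of vertices of $N(a)$ that have at most one neighbor in $w$ and no neighbor outside $N[a]$. A row $u$ of the cluster that lies outside $L$ is a stem. Indeed, a neighbor outside $N[a]$ gives a firm row by Lemma~\ref{lem:const}, and hence a base. If instead $u_i$ is adjacent to entries $w_{j(i)}$ and $w_{h(i)}$, then these form rows of the cluster, again by Lemma~\ref{lem:const}, and $u_i\sim x_{j(i)}$ by $(\dagger)$.

So let $z\subseteq L$, and let $B_i$ be the component of $G[L]$ containing $z_i$. By Lemma~\ref{lem:attach}(c), rows with entries in the sets $B_i$ belong to the cluster, and rows in $N(B_i)$ are stems or see $w$. We now suppress the index. By $(\dagger)$, stems in $N(B)$ are complete to $B$ and pairwise adjacent. By Lemma~\ref{lem:attach}, steps in $N(B)$ are adjacent to the whole cluster, and the rows in $N(B)$ that see $w$ are pairwise adjacent. So a nonadjacent pair in $N(B)$ consists of a stem $u$ and a local cover $v$ of $u$.

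Suppose that $z$ is not a satellite. Let $B'\ni z$ be a component of the set of those vertices of $B$ whose neighbors outside $B$ form a clique. Take two nonadjacent vertices $d,y\in N(B')$. They are not both outside $B$, because a stem among them would be complete to $B'$. So say $d\in B\setminus B'$, and let $d$ be adjacent to a pair $u,v$ as above. Then $d$ is adjacent to every other $e\in B$, since otherwise $v,d,u,e$ is a $C_4$ or violates $(\dagger)$. So $y\notin B$. As $y$ is mixed on $B$, it sees $w$ in both directions, and so $y\sim v$. Also $y\sim u$, since they have a common neighbor in $B'$. This gives $[y,u,d,v]$, a contradiction.

For the second statement, by Lemma~\ref{lem:attach}(c) we need only consider a row $y$ that sees $w$ in both directions and misses a satellite $z$. Such a row misses the stem $u$ of $z$, by $[y,u,z,v]$.
\end{proof}

\begin{lemma}\label{lem:covercoupled}
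Let $y$ be a clique row coupled with a cover $c$ of $w$. Then either $y,c$ are steps of different types and opposite directions, or $c$ has type $\beta$, and $y$ is anticomplete to $a$ and equal or complete to $x$.
\end{lemma}
\begin{proof}
Rows that see $w$ in a common direction are complete to each other. So if $y$ sees $w$, then Lemma~\ref{lem:attach}(e) gives the first outcome. Suppose that it does not. Then $y$ is not coupled with $x$. If $y$ is equal or complete to $x$, then $y\nsim a$, and Lemma~\ref{lem:attach}(b) gives the second outcome.

Otherwise, $y$ is anticomplete to $x$, and also to $w$ by Lemma~\ref{lem:attach}(a,c). Choose entries with $c\sim w_j$ and $c\nsim w_g$. For type $\alpha$, we get $\pa{\bar y,y,c,w_j,x_j,x_g,w_g}$. For type $\beta$, let $pp'$ be an edge for the fork $(y,c,x)$, with $p\sim y$. Both its ends miss $c$, and so they are anticomplete to $w$. We get $\pa{w_g,x_g,p',p,y,c,w_j}$.
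\end{proof}

\subsection{Two pentagons}

Two live pentagons $(a,w,x)$ and $(b,z,t)$ form a {\em pinwheel} if $t$ is an $\alpha$-step of $w$, and $x$ is an $\alpha$-step of $z$, in the same direction.

\begin{lemma}\label{lem:base}
If a row $z$ anticomplete to $a$ is coupled with $x$, then $z$ is stable, and $(a,w,x)$ forms a pinwheel with a pentagon whose stem is in the cluster of $z$. In particular, this holds if $x$ sees a stable row $z$ and is coupled with it.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:attach}(a), $z$ is stable. By Lemmas~\ref{lem:findpent} and~\ref{lem:sat}, after replacing $z$ within its cluster, there is a pentagon $(b,z,t)$ such that $x=t$ or $x$ is a cover of $z$.

Suppose that $x=t$. The rows $w,z$ are in different clusters, so $b\nsim w$. Then $a\sim b$, by $\pa{w_1,a,w_2,x_2,z_2,b,z_3}$. This is a double pentagon, a contradiction.

So say $x$ sees $z$ forward. If $x$ has type $\beta$, then $x\to t$, and $t$ is a $\beta$-step of $w$. We get
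\begin{equation}\label{eq:path}
\pa{z_3,x_2,x_4,w_4,a,t_1,z_1}.
\end{equation}
So $x$ has type $\alpha$. By $[x_1,w_1,t_2,z_2]$, the row $t$ does not see $w$ backward. Then $t\sim a$, by $\pa{w_1,a,w_2,x_2,z_3,t_3,t_4}$. If $x$ is local, then $t$ does not see $w$ at all, and we get $\pa{z_2,x_1,x_2,z_1,t_1,a,w_3}$. So $x$ is a step, and $t$ sees $w$ forward by~\eqref{eq:path}.
\end{proof}

\begin{lemma}\label{lem:pinbasic}
If $(a,w,x)$ belongs to a pinwheel, then $w$ has no $\beta$-cover, and all rows in its cluster are stems with the same bases.
\end{lemma}
\begin{proof}
Let the other pentagon be $(b,z,t)$, and let the direction be forward. A $\beta$-cover $c$ of $w$ is coupled with $x$. By Lemma~\ref{lem:covercoupled}, it is a $\beta$-step that sees $z$ backward. Common neighbors in $z$ give $x\to c$, and we get $\pa{w_6,t_4,w_5,x_5,x_1,c_3,w_2}$. If a base $f$ is adjacent to $u$ but not $u'$, for matched rows $u,u'$ of the cluster, then we get $\pa{w_6,t_4,w_5,x_5,f_1,u_1,u'_1}$.
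\end{proof}

A {\em $w$-stem} is the stem $u$ of a live pentagon with apex $a$ such that no constant in $N(a)$ distinguishes $u$ from $w$. By freezing and Lemma~\ref{lem:attach}, all $w$-stems have the same steps, of the same types.

\begin{lemma}\label{lem:share}
If $(b,z,t)$ is a live pentagon, and $w,z$ have a common cover $c$, then $z$ is a $w$-stem.
\end{lemma}
\begin{proof}
Suppose that $t$ sees $w$. As $t$ is not complete to $c$, it is coupled with $w$. By Lemmas~\ref{lem:base} and~\ref{lem:pinbasic}, $c$ is an $\alpha$-cover of $z$, and so is anticomplete to $t$. But two rows that see $w$ have adjacent entries. Thus $t$ does not see $w$, and symmetrically $x$ does not see $z$. In particular, $t,x$ are not coupled.

If $c$ has type $\beta$ for either stem, then $t,x$ are equal or complete by Lemma~\ref{lem:covercoupled}. Otherwise, the same follows from $\pa{\bar x,x,w,c,z,t,\bar t\,}$. Hence $t\nsim a$, since $t$ does not see $w$.

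Fix an entry of $c$ that is adjacent to $w_g,z_h$ and misses $w_j,z_m$. Suppose that $z\nsim a$. Then $z\nsim w$, and by Lemma~\ref{lem:base}, $z$ is coupled with no base of $w$. So $z$ is anticomplete to $x$, and $t$ to $w$. This gives $\pa{z_h,c,a,w_j,x_j,t_m,z_m}$. So $(a,z,t)$ is a pentagon. Finally, a constant in $N(a)$ that distinguishes $w,z$ contradicts Lemma~\ref{lem:const} if $w\sim z$. Otherwise, together with $c$, it contradicts Lemma~\ref{lem:cross} on $w_g,w_j,z_h,z_m$.
\end{proof}

Two $w$-stems are {\em near} if they are in the same cluster or have a common local cover. A step $c$ is {\em past} a $w$-stem $u$ if $c_i$ has the same adjacency to $u_i$ as to the entries $w_j$ with $j<i$.

\begin{lemma}\label{lem:order}
All the following hold.
\begin{enumerate}[(a)]
\item Nearness is an equivalence relation. Two stems in one cluster are adjacent or equal to a common stem.
\item No step distinguishes two near stems.
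\item The sets of $w$-stems that two steps are past are nested.
\item If an $\alpha$-step and a $\beta$-step are past different sets of $w$-stems, then their adjacency is determined by which set is larger.
\end{enumerate}
\end{lemma}
\begin{proof}
The second statement of (a) follows from $(\dagger)$ in the proof of Lemma~\ref{lem:sat}. Let $v$ be a local cover of a stem $u$ with base $f$. Then $v$ does not distinguish matched rows $d,d'$ of another cluster, by $\pa{d',d,v,w_j,x_j,f,u}$. So if $v$ misses stems in two clusters, it misses all rows of both. Two local covers are adjacent, so by Lemma~\ref{lem:cross} the sets of clusters that they miss are nested or disjoint. This proves (a).

Part (b) holds within a cluster by Lemma~\ref{lem:attach}(d). Any other failure of (b) or (c) involves two covers and two nonadjacent stems. Together with an earlier and a later entry of $w$, these stems show all four adjacency patterns to the covers, contrary to Lemma~\ref{lem:cross}.

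In (d), steps of the same direction are always adjacent. For opposite directions, a stem in exactly one of the sets is a common neighbor or a common nonneighbor, depending on which set is larger. Now use Lemma~\ref{lem:attach}(e) or Lemma~\ref{lem:cross}, respectively.
\end{proof}

\subsection{Cutting the pentagons}

Let $(a,w,x)$ be a live pentagon. We first {\em normalize} it. By Lemma~\ref{lem:cross}, the vertices of $N(a)$ split any four entries of $w$ into two neighbors and two nonneighbors according to at most one of the three pairings. By Ramsey's theorem, we may assume that the outcome is the same for all quadruples. The pairing cannot be $13|24$ or $14|23$, since a fifth entry would then produce a different one. So every vertex of $N(a)$ is {\em low} (it has at most one neighbor in $w$), is {\em high} (it has at most one nonneighbor in $w$), or has an initial or final segment of $w$ as its trace.

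Consequently, if we pass to intervals of $I$, then any row obtained by choosing one entry of $w$ from each interval is a $w$-stem. Also, we may assume that the entries of all $w$-stems are low, since otherwise two of them have two common neighbors in $w$.

\begin{lemma}\label{lem:nopin}
There is no pinwheel.
\end{lemma}
\begin{proof}
Let $(a,w,x)$ and $(b,z,t)$ form a pinwheel in the forward direction, and normalize both. Call a row {\em regular} if it is a $w$-stem, a $z$-stem, or an $\alpha$-cover of one of these. All statements below have mirror images.

\begin{claim}
The bases of $w$-stems are steps of $z$. Every row coupled with a regular row is regular.
\end{claim}
\begin{cproof}
Let $u$ be a $w$-stem with base $f$. Then $f$ sees $z$ forward, by $\pa{u_1,f_1,f_3,u_3,t_2,t_4,z_4}$, and not backward, by $C_4$-freeness. So $(a,u,f)$ and $(b,z,t)$ form a pinwheel. By Lemmas~\ref{lem:sat} and~\ref{lem:pinbasic}, all rows coupled with $u$ are regular.

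A row $z'$ coupled with a cover $c$ of $u$ is stable, by Lemma~\ref{lem:covercoupled}. If $c$ covers a stem in its cluster, apply Lemma~\ref{lem:share}. Otherwise $c$ is a base of $z'$. Then Lemma~\ref{lem:base} shows that a base of $u$ covers $z'$. That base also covers $z$, and Lemma~\ref{lem:share} applies again.
\end{cproof}

For a $w$-stem $u$ and a $z$-stem $v$, write $u\Rightarrow v$ if some neighbor of $u$ outside $N[a]$, that is, some base of $u$, misses $v$. Define $v\Rightarrow u$ symmetrically. By $C_4$-freeness, if a base of $v$ is adjacent to $u$, then $u\Rightarrow v$.

\begin{claim}
Let $u\Rightarrow v\Rightarrow u'\Rightarrow v'\Rightarrow u''$ be witnessed by bases $f,g,f',g'$, with $u,u'$ in different clusters. Then $f\nsim v'$ or $g\nsim u''$.
\end{claim}
\begin{cproof}
Otherwise, Lemma~\ref{lem:order} shows that $f'\nsim v$, that $g'\nsim u'$, and that $v,v'$ are in different clusters. This gives $\pa{u',f',f,v',g',g,v}$.
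\end{cproof}

Take many disjoint long intervals $J$. A {\em $w$-node} of $J$ is a vertex $u\in N(a)$ that is mixed on $\{t_i\mid i\in J\}$ and has a neighbor outside $N[a]$ adjacent to the last two entries of $z$ in $J$. Define $z$-nodes symmetrically.

Every row $u$ of $w$-nodes is a $w$-stem. To see this, it suffices to show that $u$ is coupled with a regular row. If it is not, then it is complete to one row of entries of $t$ and anticomplete to another, and so it is anticomplete to $w$. A late entry of $u$ is then adjacent to $t_j$ and misses $t_i$, for some $i<j$ in earlier intervals. This contradicts Lemma~\ref{lem:cross}, with an entry of $w$ between $i$ and $j$, and one before $i$.

The {\em position} of a $w$-stem is the last $i\in J$ for which it is adjacent to $t_i$, or $\min J-1$ if there is none; symmetrically for $z$-stems. An arc $u\Rightarrow v$ raises the position by at most one. Otherwise, some $p$ has $t_p\nsim u$ and $x_{p+1}\sim v$, and $w_{p+1}\Rightarrow z_p\Rightarrow u\Rightarrow v\Rightarrow w_{p+1}$ contradicts the second claim. In particular, every stem whose position is not close to an end of $J$ is a node. By the second claim and Lemma~\ref{lem:pinbasic}, we may also assume that shortest directed paths between nodes have at most three arcs.

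Let $l<r$ divide $J$ into thirds. Let $L_i$ be the set of nodes reachable from $w_i$ or $z_i$ by a walk with at least one arc. It contains all nodes of position less than $i$, and none of position more than $i+5$. Set $P:=L_r\setminus L_l$. By Lemma~\ref{lem:order}(b), $P$ is closed under nearness. Let $Q_J$ consist of $P$ and all vertices that are mixed on its $w$-nodes or on its $z$-nodes. No constant distinguishes two $w$-stems, so rows with entries in the sets $Q_J$ are regular, and the stems among them lie in $P$.

Take $q,q',s$ from Lemma~\ref{lem:block}. Then $q,q'$ are not stems, so by symmetry they are covers of $w$-stems, both local or both steps. The row $s$ is a stem outside $P$. If $q,q'$ are local, then $s$ is near a stem of $P$, a contradiction. So they are steps. Each step $c\in\{q,q'\}$ is a base of some $v\in P$, or has a neighbor $u'$ and a nonneighbor $u''$ among the $w$-nodes of $P$. Call $s$ {\em left} if it lies in $L_l$ or has position less than $l$.

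If $s$ is a $z$-stem with base $c$, then $s$ is near $v$, or $u'\Rightarrow s\Rightarrow u''$. Either way $s\in P$, a contradiction. So $s$ is a $w$-stem.

Suppose that $s$ is not left. Then it is adjacent to all bases of $z$-nodes in $L_r\cup\{z_r\}$. Either $c$ is such a base, or one of these bases misses $u'$. By Lemma~\ref{lem:order}(c), $c\sim s$ in both cases.

Suppose that $s$ is left. If $c$ is a base of $v$, then $c\nsim s$, as $s\not\Rightarrow v$. Otherwise, some base of a $z$-node in $L_l\cup\{z_l\}$ misses $s$, and it is adjacent to $u''$. By Lemma~\ref{lem:order}(c), again $c\nsim s$. So in neither case does $s$ distinguish $q,q'$, a contradiction.
\end{proof}

A {\em floor} is a base of a $w$-stem, or a clique row that is anticomplete to $a$, complete to $x$, and coupled with a $\beta$-step. An {\em outer row} is a clique row that is coupled with a floor and is not a $\beta$-step. The {\em family} of $w$ consists of the $w$-stems, their satellites and covers, the floors, and the outer rows.

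\begin{lemma}\label{lem:family}
Every row coupled with a member of the family belongs to the family. Floors are pairwise complete. Outer rows are pairwise complete, are anticomplete to $a$ and to all $\beta$-steps, and are coupled only with floors that are not bases. Moreover:
\begin{itemize}
\item[$(\ddagger)$] if floors $f,f'$ are coupled with an outer row $g$, and $c$ is a $\beta$-step, then no entries of $c,f,f',g$ induce a path in this order.
\end{itemize}
\end{lemma}
\begin{proof}
Rows coupled with stems and satellites are handled by Lemma~\ref{lem:sat}. By Lemmas~\ref{lem:attach} and~\ref{lem:covercoupled}, every staircase that contains a base or a cover contains a $\beta$-step, and all $\beta$-steps are coupled with all bases. So we apply Lemma~\ref{lem:sides} to the clique rows connected to $x$ by staircases. The $\beta$-steps are pairwise complete, so $x$ is not the middle row of a fork, and there are at most three sides.

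If there are two sides, then they consist of floors and $\beta$-steps. If there are three, with $x$ in an end side, then by Lemma~\ref{lem:covercoupled} they consist of floors, $\beta$-steps, and $\alpha$-steps, in this order.

Otherwise, $x$ lies in the middle side. One end side consists of the $\beta$-steps, and the other is complete to $x$, and hence anticomplete to $a$. Take a fork $(g,f^\circ,c)$ with $c$ a $\beta$-step, and an edge $pp'$ for it with $p\sim g$. The row $f^\circ$ is a floor, and $p\nsim w$ since $p\nsim c$. So $p'\sim w$, by $\pa{\bar f^\circ,f^\circ,g,p,p',c,w}$. Now $\pa{w,p',c,f,f',g,\bar g}$ proves $(\ddagger)$ for all rows $f,f'$ of the middle side that are coupled with $g$. Taking $f'=f^\circ$, we see that no such $f$ is complete to $c$. So the middle side consists of floors, and the side of $g$ consists of the outer rows.

It remains to consider a stable row $z$ coupled with a clique row $y$ of the family. By Lemmas~\ref{lem:findpent} and~\ref{lem:sat}, we may assume that $(b,z,t)$ is a pentagon, and that $y=t$ or $y$ covers $z$. By Lemmas~\ref{lem:base} and~\ref{lem:nopin}, no base of a live pentagon is a cover of another. So if $y$ covers a $w$-stem, then Lemma~\ref{lem:share} applies. If $y$ is a base of a $w$-stem $u$, then $z\sim a$ by the same two lemmas, and so $z$ is in the cluster of $u$.

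In the remaining case, $y$ is in a staircase. The description of the sides applies to both pentagons, and in particular $t$ lies in one of these sides. It is not a cover. It is not an outer row either, for then it would lie in an end side and so be coupled with the whole middle side, including $x$. So $t$ is a floor. A $\beta$-step of $w$ then covers $z$, and Lemma~\ref{lem:share} applies.
\end{proof}

\begin{lemma}\label{lem:nopent}
There is no live pentagon.
\end{lemma}
\begin{proof}
Suppose that $(a,w,x)$ is one. If its family can contain an outer row, then add to the system an outer row $g$, a $\beta$-step $c$, and a floor $f^\circ$ coupled with both. We may assume that $f^\circ\to c$, and then $f^\circ\to g$ by $(\ddagger)$. Normalize the pentagon. For many long, widely spaced intervals $J=\{l,\dots,r\}$, define the following sets.
\begin{itemize}
\item $S$ consists of the vertices of $N(a)$ that are neither low nor high and that distinguish $w_l,w_r$. Those with a neighbor in $x$ form $S^\beta$, and the others form $S^\alpha$.
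\item $F$ consists of the vertices outside $N[a]$ that are adjacent or equal to $x_i$ for all $i\in J$.
\item $W$ consists of the low vertices that have a neighbor in $F$ and are mixed on $S^\alpha$, mixed on $S^\beta$, or tied to some $w_i$ with $l<i<r$. Here two vertices are {\em tied} if some low vertex is adjacent or equal to both, or some high vertex misses both.
\item $Q^0$ consists of $S\cup W$, the vertices mixed on $W$, and the vertices of $F$ mixed on $S^\beta$.
\item If $g$ exists, then $F^\circ:=(Q^0\cap F)\setminus N(g_{l-3})$, and $O$ consists of the neighbors of $g_{l-3}$ that are mixed on $F^\circ$. Otherwise $F^\circ=O=\emptyset$.
\end{itemize}
Set $Q_J:=Q^0\cup O$. It contains $w_i$ whenever $l<i<r$. From now on, rows are indexed by the intervals.

\begin{claim}
Every row with entries in the sets $Q_J$ belongs to the family. Rows in $S$ are steps, rows in $W$ are $w$-stems, and rows in $O$ are outer rows.
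\end{claim}
\begin{cproof}
By normalization, rows in $S$ are steps. By Lemmas~\ref{lem:base} and~\ref{lem:nopin}, rows in $F$ are equal or complete to all rows formed by entries $x_i$ with $i\in J$. For the rest, suppose that a row $u$ is coupled with no member of the family.

Let $u\subseteq W$. If $u$ is tied to $w_i$ through a low row, then that row is in the cluster of $w_i$, and $u$ is complete to it. So $u$ is not low, a contradiction. If $u$ is tied through a high row, then that row is a local cover of $w_i$ and is anticomplete to $u$. Two of its entries then contradict Lemma~\ref{lem:cross}, with $u$ as the common nonneighbor. Otherwise, $u$ is complete to a step $v$ and anticomplete to a step $v'$ of the same direction. Choose entries so that $v'$ has more neighbors in $w$ than $v$ does. Again this contradicts Lemma~\ref{lem:cross}.

A row mixed on $W$ is coupled with a $w$-stem, since no constant distinguishes two of them. If $u\subseteq F$ is complete to a $\beta$-step $v$ and anticomplete to a $\beta$-step $v'$, we get $[u,v,v',x]$. Rows in $F^\circ$ are floors coupled with $g$. So if $u\subseteq O$ is complete to $f\subseteq F^\circ$ and anticomplete to $f'\subseteq F^\circ$, we get $[u,f,f',g]$. Thus all these rows belong to the family, and their adjacencies determine their kinds.
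\end{cproof}

\begin{claim}
$W$ is closed under nearness. A step outside $S$ is not mixed on $W\cup\{w_l,w_r\}$, nor on the set consisting of $x_l$ and the floors in $Q^0$. Every floor in $Q^0$ that is coupled with an outer row lies in $F^\circ$.
\end{claim}
\begin{cproof}
By Lemma~\ref{lem:order}(a), a stem is tied to $w_i$ exactly when it is near $w_i$. So Lemma~\ref{lem:order}(a,b) gives the first statement. A step outside $S$ is past both or neither of $w_l,w_r$, whereas a step in $S$ is past $w_l$ only. So the second statement follows from Lemma~\ref{lem:order}(b,c), Lemma~\ref{lem:attach}(b), and the fact that $\beta$-steps have nested traces on floors.

In particular, a floor $f$ in $Q^0$ misses $c_{l-1}$. If $f$ is coupled with $g$ and adjacent to $g_{l-3}$, then the path $c_{l-1},f^\circ_{l-2},f,g_{l-3}$ violates $(\ddagger)$.
\end{cproof}

Thus the stems in $Q_J$ lie in $W$, the steps lie in $S$, and the outer rows lie in $O$. Take $q,q',s$ from Lemma~\ref{lem:block}, with $q,q'$ of the same kind. Here we count $\alpha$-steps, $\beta$-steps, local covers, floors in $F^\circ$, and other floors as separate kinds. The row $s$ belongs to the family. Since $Q_J$ contains all vertices mixed on $W$, the rows $q,q'$ are not stems. Three cases remain.

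{\em The rows $q,q'$ are steps.} If $s$ is a stem or a floor, then it lies in $Q^0$ by definition. If $s$ is a satellite, then its stem lies in $W$ by Lemma~\ref{lem:attach}(d), and so $s$ is mixed on $W$. If $s$ is a step, then it is past both or neither of $w_l,w_r$, and so it does not distinguish $q,q'$, by Lemma~\ref{lem:order}(d).

{\em The rows $q,q'$ are satellites, local covers, or floors.} A satellite in $Q_J$ is adjacent to a stem in $W$, and a local cover in $Q_J$ misses one. If a floor in $Q_J$ is a base, then its stems lie in $W$, by Lemma~\ref{lem:attach}(b) and closure under nearness. By the second claim and Lemma~\ref{lem:attach}(d), $s$ is not a step. If $s$ is an outer row, then $q,q'\subseteq F^\circ$, and so $s\subseteq O$.

Otherwise, for one of the two rows, say $q$, either $s,q$ are matched, or one of them is a local cover that misses the other. A local cover that misses a satellite also misses its stem. So, as $W$ is closed under nearness, $s$ is a stem in $W$, or a satellite or local cover of one. Hence $s\subseteq Q^0$.

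{\em The rows $q,q'$ are outer rows.} Then $s$ is a floor; say $s\sim q$ and $s\nsim q'$. It is complete or anticomplete to $S^\beta$. Rows in $F^\circ$ are not bases, and so are mixed on $S^\beta$. If $s$ is complete to $S^\beta$, take a neighbor $f\in F^\circ$ of $q'$, and $v\in S^\beta$ missing $f$. Then the path $v,s,f,q'$ violates $(\ddagger)$. Otherwise, take a nonneighbor $f\in F^\circ$ of $q$, and $v\in S^\beta$ adjacent to $f$. Then the path $v,f,s,q$ violates $(\ddagger)$.

Every case contradicts the choice of $s$.
\end{proof}

\section{Clique-width}\label{sec:cwd}

\begin{theorem}\label{thm:cwd}
Reduced $(P_7,C_4)$-free graphs have bounded clique-width.
\end{theorem}
\begin{proof}
Otherwise, Theorem~\ref{thm:OS} gives a sequence of graphs as in sections~\ref{sec:clique} and~\ref{sec:stable}. By Lemmas~\ref{lem:existsstable} and~\ref{lem:findpent}, there is a live pentagon. This contradicts Lemma~\ref{lem:nopent}.
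\end{proof}

\section{Coloring $\boldsymbol{(P_7,C_4)}$-free graphs}\label{sec:color}

\begin{theorem}\label{thm:color}
There is a deterministic polynomial-time algorithm for \textsc{Graph Coloring} on $(P_7,C_4)$-free graphs.
\end{theorem}
\begin{proof}
Let the input graph have $n$ vertices; we may assume that $k\leq n$. A $C_4$-free graph has at most quadratically many maximal cliques~\cite{Farber}, and these can be listed in polynomial time~\cite{TIAS}. So we can compute clique numbers and list all weaves in polynomial time. Parallel rungs and double pentagons can be found by exhaustive search.

We maintain a list of $(P_7,C_4)$-free graphs that are all $k$-colorable if and only if the input graph is. Whenever a graph is added, we decompose it along clique-cutsets~\cite{Tarjan} and replace it by the resulting pieces. If a piece has clique number greater than $k$, we reject. If a piece is not reduced, we apply the first applicable one of Lemmas~\ref{lem:rung}, \ref{lem:double}, and~\ref{lem:weavered}. We then either reject or replace the piece by a reduct.

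Consider the number of nonadjacent pairs of twin classes, summed over the list. Decomposition does not increase it, and passing to a reduct decreases it. So there are at most $n^2$ reductions. Each adds at most $2k$ vertices to a graph, and so the list has polynomial size throughout. At the end, all graphs on the list are reduced, and we apply Theorems~\ref{thm:cwd} and~\ref{thm:EGW}.
\end{proof}

Our proof gives no explicit value for the bound in Theorem~\ref{thm:cwd}, and hence none for the exponent in Theorem~\ref{thm:color}. An explicit structure theorem for reduced graphs would be a natural first step toward a practical algorithm.

\end{document}
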